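\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Mahler problem for the ball duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersecting the unit balls centered at the points of a set defines a duality whose image consists of the ball-bodies and whose invariant sets are the bodies of constant width. The volume radii of a ball-body in $\R^n$ and of its dual add up to at most $1$. We find the sharp asymptotic constant in the reverse, Mahler type, inequality: the minimum of this sum is $\big(\frac{71-17\sqrt{17}}{2}\big)^{1/4}+O(1/n)$. More generally, we determine the whole asymptotic trade-off between the two volumes, losing only an absolute constant factor in each of them. The asymptotic extremizers are lenses of intermediate dimension. The same method treats other intrinsic volumes and gives an asymptotically sharp reverse Urysohn inequality for ball-bodies.
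\end{abstract}

\maketitle

\section{Definitions and results}

A duality on convex sets raises two basic questions about volume: how large, and how small, can a set and its dual be at the same time? For polarity the first is answered by the Blaschke--Santal\'o inequality. The second is Mahler's problem, which was solved up to an exponential factor by Bourgain and Milman \cite{BM}, and whose full solution was announced recently \cite{OAI}.

Artstein-Avidan, Sadovsky and Wyczesany \cite{zoo} placed polarity in the family of order reversing quasi involutions. They studied the invariant sets of these maps and proved a Blaschke--Santal\'o type inequality for a new member of the family. In this paper we address the reverse question for the member whose invariant sets are the bodies of constant width \cite[Example 9]{zoo}. Throughout, $n\ge2$, $B$ is the closed Euclidean unit ball in $\R^n$, and $\omega_n$ is its volume.

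\begin{definition}
The {\bf dual} of $A\subseteq\R^n$ is $A^c=\bigcap_{y\in A}(y+B)$. A non-empty compact set $K$ with $K=K^{cc}$ is a {\bf ball-body}. Its volume radius is $v(K)=(\vol(K)/\omega_n)^{1/n}$.
\end{definition}

Every ball-body satisfies $K-K^c=B$. Hence the Brunn--Minkowski inequality gives the Blaschke--Santal\'o type inequality
\[ v(K)+v(K^c)\le 1, \]
with equality for balls. A point is dual to a unit ball, so the product of the volumes may vanish, and the Mahler problem for this duality is to find
\[ m_n=\inf\{v(K)+v(K^c):\ K\subset\R^n \text{ is a ball-body}\}. \]
Equivalently, $m_n$ is the best constant in the reverse Brunn--Minkowski inequality for two convex sets whose sum is a ball.

For ball-bodies, and this question in particular, see Artstein-Avidan and Florentin \cite{AF}. In the plane the reverse isoperimetric inequality of Borisenko and Drach \cite{BD} reduces the problem to intersections of two discs, and $m_2=\sqrt{2-4/\pi}=0.852\ldots$. In higher dimensions a comparison of inradii gives $m_n\ge2-\sqrt2$, and for invariant sets Schramm \cite{Sch} proved that the sum is at least $\sqrt3-1$. We are not aware of an earlier determination of the asymptotics of $m_n$. This is our first theorem.

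\begin{thm}\label{thm:mahler}
Let $\kappa=\big(\frac{71-17\sqrt{17}}{2}\big)^{1/4}=0.82067\ldots$. Every ball-body $K\subset\R^n$ satisfies
\[ v(K)+v(K^c)\ \ge\ 2^{-1/(2n)}\,\kappa . \]
The constant $\kappa$ is optimal: $m_n\le 2^{1/n}\kappa$ for even $n$, and $m_n=\kappa+O(1/n)$ for all $n$.
\end{thm}

The bodies responsible for $\kappa$ are neither simplex-like nor the usual lenses and spindles. They lie in the middle of the following known family (see \cite{AF}). For $\rho\in[0,1]$ we always write $\rho'=\sqrt{1-\rho^2}$.

\begin{definition}
Let $E\subseteq\R^n$ be a subspace of dimension $k\ge1$, and let $\rho\in[0,1]$. The corresponding {\bf lens} is
\[ L_{k,\rho}=(\rho B\cap E)^c=\{z:\ (|z_E|+\rho)^2+|z_{E^\perp}|^2\le1\}, \]
where $z_E$ and $z_{E^\perp}$ are the orthogonal projections of $z$. For $p\in[0,1]$ and $\rho\ge0$ we put
\[ r(p,\rho)=\sup_{0<\theta<1}\ \theta^{p/2}\Big(1-\frac{\rho^2}{1-\theta}\Big)_+^{1/2}. \]
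\end{definition}

The function $r$ is non-increasing in each variable. We shall see that for $k<n$ the dual of $L_{k,\rho}$ is a lens $L_{n-k,\rho'}$, and that $\vol(L_{k,\rho})$ equals $r(k/n,\rho)^n\omega_n$ up to a factor $2$. Theorem \ref{thm:mahler} is deduced from our main result, which says that no dual pair is substantially smaller than all dual pairs of lenses.

\begin{thm}\label{thm:main}
For every ball-body $K\subset\R^n$ there are $p,\rho\in[0,1]$ such that
\[ \vol(K)\ge\frac{1}{\sqrt2}\,r(p,\rho)^n\,\omega_n \qquad\text{and}\qquad \vol(K^c)\ge\frac{1}{\sqrt2}\,r(1-p,\rho')^n\,\omega_n . \]
Conversely, if $p=k/n$ with $1\le k\le n-1$ and $\rho\in[0,1]$, then $K=L_{k,\rho}$ satisfies both reverse inequalities with $2$ in place of $1/\sqrt2$.
\end{thm}

The proof imitates the fact that two orthogonal subspaces have total dimension at most $n$. We attach to a random vector a number in $[0,1]$, its Gaussian rank, which plays the role of $k/n$. The ranks of random points of $K$ and of $K^c$ add up to at most $1$, and the rank of one suitably chosen random point of $K^c$ controls the volume of $K$.

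The same argument applies to the intrinsic volumes $V_i$, and to the half mean width $M(K)$, which is the average of the support function $h_K$ over the unit sphere.

\begin{thm}\label{thm:other}
Let $K\subset\R^n$ be a ball-body.
\begin{enumerate}
\item For all $i,j\in\{1,\dots,n\}$ there are $k\in\{1,\dots,n\}$ and $\rho\in[0,1]$ with
\[ V_i(K)\ge\frac{V_i(L_{k,\rho})}{3(n+1)},\qquad V_j(K^c)\ge\frac{V_j(L_{n+1-k,\rho'})}{3(n+1)}. \]
\item There are $p,\rho\in[0,1]$ with
\[ \vol(K)\ge\frac1{\sqrt2}\,r(p,\rho)^n\omega_n,\qquad \Big(1-\frac1n\Big)M(K)^2\le(1-p)(1-\rho^2). \]
\end{enumerate}
\end{thm}

Part (2) is a reverse Urysohn inequality, and lenses show that it too is asymptotically sharp.

\begin{rem}
We do not identify the exact minimizers in a fixed dimension, although we expect them to be lenses. Nor do we determine the least volume of a body of constant width, for which Theorem \ref{thm:mahler} gives only a lower bound (Corollary \ref{cor:width}).
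\end{rem}

\textbf{Organization of the paper.} Section \ref{sec:lenses} contains the facts we need about ball-bodies and lenses. The Gaussian rank is introduced in Section \ref{sec:rank}. In Section \ref{sec:volume} we relate it to volume and prove Theorem \ref{thm:main}. Section \ref{sec:constant} contains the computation of $\kappa$ and the proof of Theorem \ref{thm:mahler}. Section \ref{sec:more} treats invariant sets and proves Theorem \ref{thm:other}.

\section{General properties of ball-bodies and lenses}\label{sec:lenses}

For a non-empty compact set $A$ let $\Phi_A(z)=\max_{y\in A}|z-y|^2$, so that $A^c=\{\Phi_A\le1\}$. This function is strictly convex. Therefore, if $A^c$ has more than one point, then $\min\Phi_A<1$ and $A^c$ has non-empty interior. We call a ball-body \emph{trivial} if it is a point or a unit ball. The next fact is classical (see \cite[Section 3.2]{Schneider}), and we include its short proof.

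\begin{fact}\label{fact:sum}
A ball-body $K$ satisfies $h_K(u)+h_{K^c}(-u)=1$ for all unit vectors $u$. Consequently, for $R\ge1$,
\begin{equation}\label{eq:parallel}
K+(R-1)B=R\,(K^c/R)^c .
\end{equation}
\end{fact}

\begin{proof}
The sum is clearly at most $1$, and equals $1$ if $K$ is a point. Otherwise let $z\in K=\{\Phi_{K^c}\le1\}$ have outer normal $u$. Then $u=\sum\mu_j(z-y_j)$ with $\mu_j\ge0$, $y_j\in K^c$ and $|z-y_j|=1$, and necessarily $\sum\mu_j\ge1$. Each $x\in K$ satisfies $|x-z|^2+2\iprod{x-z}{z-y_j}\le0$. Summing with weights $\mu_j$ gives $|x-z|^2+2\iprod{x-z}{u}\le0$. Thus $z-u\in K^c$, which proves the first claim.

The right hand side of \eqref{eq:parallel} is the set of $z$ with $\iprod zu+h_{K^c}(-u)\le R$ for all unit $u$, so the second claim follows.
\end{proof}

\begin{lem}\label{lem:dual-lens}
For $1\le k\le n-1$, the dual of $L_{k,\rho}$ is the lens $L_{n-k,\rho'}$ corresponding to $E^\perp$.
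\end{lem}

\begin{proof}
Call the two lenses $L$ and $L'$. We may assume $0<\rho<1$. Since $\rho'B\cap E^\perp\subseteq L$, we have $L^c\subseteq L'$.

For the other inclusion, let $(\xi,\eta)$ and $(\xi',\eta')$ be the norms of the projections onto $E$ and $E^\perp$ of a point of $L$ and of a point of $L'$. It suffices to show that $(\xi+\xi')u_1+(\eta+\eta')u_2\le1$ for every unit vector $(u_1,u_2)$ with non-negative entries. By symmetry assume $u_1\ge\rho$, so that $u_2\le u_1\rho'/\rho$. The Cauchy--Schwarz inequality gives
\[ (\xi+\rho)u_1+\eta u_2\le1,\qquad \xi'\rho+(\eta'+\rho')\rho'\le1 . \]
The second inequality reads $\xi'+\eta'\rho'/\rho\le\rho$, whence $\xi'u_1+\eta'u_2\le\rho u_1$. Adding this to the first completes the proof.
\end{proof}

Let $S(s)=\Gamma(s+1)e^ss^{-s}$. By Binet's formula, $S(s)/\sqrt s$ is decreasing. We shall use
\begin{equation}\label{eq:stirling}
\omega_n=\frac{(2\pi e/n)^{n/2}}{S(n/2)},\qquad S(t)\le\sqrt2\,S(s)\quad\text{for } 0<s\le t\le2s .
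\end{equation}

\begin{lem}\label{lem:lens-volume}
For $1\le k\le n$ and $\rho\in[0,1]$,
\[ r(k/n,\rho)^n\omega_n\le\vol(L_{k,\rho})\le2\,r(k/n,\rho)^n\omega_n . \]
\end{lem}

\begin{proof}
For $\xi\ge0$ and $0<\theta<1$ we have
\begin{equation}\label{eq:cs}
(\xi+\rho)^2\le\frac{\xi^2}{\theta}+\frac{\rho^2}{1-\theta},\qquad\text{with equality if }\theta=\frac{\xi}{\xi+\rho}.
\end{equation}
Hence the lens contains the ellipsoid $\{|z_E|^2/\theta+|z_{E^\perp}|^2\le1-\rho^2/(1-\theta)\}$, which gives the lower bound.

The upper bound is clear if $\rho\in\{0,1\}$, and also if $k=n$ (take $\theta=1-\rho$). Otherwise put $l=n-k$, $p=k/n$, $q=l/n$ and $\eta(\xi)=\sqrt{1-(\xi+\rho)^2}$. Let $\xi^k\eta(\xi)^l$ attain its maximum $Q$ on $[0,1-\rho]$ at $\xi_0$. As $\log\eta$ is concave, $\eta(\xi)^l\le\eta(\xi_0)^le^{-k(\xi/\xi_0-1)}$, and so
\[ \vol(L_{k,\rho})=k\omega_k\omega_l\int_0^{1-\rho}\xi^{k-1}\eta(\xi)^l\,d\xi\le\omega_k\omega_l\,Q\,S(k). \]
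The inverse function $\xi(\eta)$ is concave as well, so the same bound holds with $S(l)$ in place of $S(k)$.

For $\theta=\xi_0/(\xi_0+\rho)$, the arithmetic-geometric mean inequality and \eqref{eq:cs} give
\[ \Big(\frac{\xi_0^2}{\theta p}\Big)^p\Big(\frac{\eta(\xi_0)^2}{q}\Big)^q\le1-\frac{\rho^2}{1-\theta}. \]
Thus $Q\le p^{k/2}q^{l/2}r(p,\rho)^n$. Using both parts of \eqref{eq:stirling},
\[ \frac{\vol(L_{k,\rho})}{r(p,\rho)^n\omega_n}\le\frac{S(\min(k,l))}{S(\min(k,l)/2)}\cdot\frac{S(n/2)}{S(\max(k,l)/2)}\le2. \qedhere\]
\end{proof}

\section{The Gaussian rank}\label{sec:rank}

For a bounded random vector $Y$ in $\R^n$ write $\var Y=\E|Y-\E Y|^2$.

\begin{definition}
For $w\ge0$, the {\bf Gaussian rank} of $Y$ at level $w$ is
\[ p_w(Y)=\sup\ \frac{(\E\iprod YG)^2}{n\,\big(\var(\E[Y\,|\,G])+w\big)}, \]
where the supremum is over all couplings of $Y$ with a standard Gaussian vector $G$ in $\R^n$, and $0/0=0$.
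\end{definition}

By the Cauchy--Schwarz inequality $p_w(Y)\le1$, and $p_w(Y)\le k/n$ if $Y$ lies in a $k$-dimensional affine subspace. Note also that $p_{w/R^2}(Y/R)=p_w(Y)$. The next proposition is the point at which a set and its dual interact.

\begin{prop}\label{prop:ranks}
Let $K$ be a ball-body, and let $Y_1$ and $Y_2$ be random vectors with values in $K^c$ and in $K$ respectively. Put $w=\frac12(1-\var Y_1-\var Y_2)$. Then $w\ge0$ and
\[ p_w(Y_1)+p_w(Y_2)\le1 . \]
\end{prop}

\begin{proof}
Under any coupling $|Y_1-Y_2|\le1$. Hence $\var(Y_1-Y_2)\le1$, that is,
\begin{equation}\label{eq:cov}
\E\iprod{Y_1-\E Y_1}{Y_2-\E Y_2}\ge-w .
\end{equation}
The independent coupling shows that $w\ge0$.

Take any couplings $(Y_1,G_1)$ and $(Y_2,G_2)$ with standard Gaussian vectors. Replacing $G_i$ by $-G_i$ if needed, assume that $\alpha_i=n^{-1/2}\E\iprod{Y_i}{G_i}\ge0$. Realize both pairs on one probability space so that $G_2=-G_1$ and so that $Y_1,Y_2$ are conditionally independent given $G_1$. With $U_i=\E[Y_i\,|\,G_i]-\E Y_i$, inequality \eqref{eq:cov} becomes $\E\iprod{U_1}{U_2}+w\ge0$.

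In the Hilbert space $L^2(\Omega;\R^n)\oplus\R$ consider
\[ \xi_1=(U_1,\sqrt w),\qquad \xi_2=-(U_2,\sqrt w),\qquad e=(G_1/\sqrt n,\,0). \]
Then $\iprod{\xi_1}{\xi_2}\le0$, $\|e\|=1$ and $\iprod{\xi_i}{e}=\alpha_i$. We must show that $\Sigma=\sum_i\alpha_i^2/\|\xi_i\|^2$ is at most $1$, where terms with $\xi_i=0$ are omitted. The vector $\zeta=\sum_i\alpha_i\xi_i/\|\xi_i\|^2$ satisfies $\iprod\zeta e=\Sigma$. It also satisfies $\|\zeta\|^2\le\Sigma$, because the cross term is non-positive. Therefore $\Sigma^2\le\Sigma$.
\end{proof}

\section{The volume of a dual set}\label{sec:volume}

We first replace the volume by an exponential integral. The Brunn--Minkowski inequality makes the loss in this step explicit.

\begin{lem}\label{lem:laplace}
Let $A$ be non-empty and compact, and assume that $A^c$ has more than one point. Then for some $\lambda>0$,
\[ \int_{\R^n}e^{\lambda(1-\Phi_A(z))/2}\,dz\le S(n)\,\vol(A^c). \]
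\end{lem}

\begin{proof}
The function $u(s)=\vol(\{\Phi_A\le s\})^{1/n}$ is concave on $[\min\Phi_A,\infty)$ and tends to infinity. Since $\min\Phi_A<1$, there is $\mu>0$ with $u(s)\le u(1)(1+\mu(s-1))_+$ for all $s\in\R$. For $\lambda=2n\mu$, the integral in the statement equals
\[ \int_\R\frac\lambda2e^{\lambda(1-s)/2}u(s)^n\,ds\le u(1)^n\int_0^\infty ne^{n(1-\tau)}\tau^n\,d\tau=S(n)\,u(1)^n. \qedhere\]
\end{proof}

To bound the integral from below we use F\"ollmer's drift \cite{Fol}. Its use in geometric and functional inequalities goes back to Borell \cite{Bor} and Lehec \cite{Leh}. In our setting the drift is a multiple of a martingale which ends in $A$.

\begin{prop}\label{prop:volume}
Let $A$ be non-empty and compact, and assume that $A^c$ has more than one point. There is a random vector $Y$ with values in $A$ such that for every $w\ge0$,
\[ \vol(A^c)\ge\frac1{\sqrt2}\ r\big(p_w(Y),\sqrt{\var Y+w}\,\big)^n\,\omega_n . \]
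\end{prop}

\begin{proof}
\emph{Step 1: the martingale.} Take $\lambda$ from Lemma \ref{lem:laplace} and put
\[ g(z)=\frac\lambda2\Phi_A\Big(\frac z{\sqrt\lambda}\Big)-\frac{|z|^2}2=\max_{y\in A}\Big(\frac\lambda2|y|^2-\sqrt\lambda\iprod zy\Big). \]
This is a convex Lipschitz function. At each point of differentiability the maximizer $y(z)\in A$ is unique, and $\nabla g(z)=-\sqrt\lambda\,y(z)$. Let $F(t,z)=\E e^{-g(z+\sqrt{1-t}\,G)}$, where $G$ is standard Gaussian. A change of variables gives
\begin{equation}\label{eq:F}
\int_{\R^n}e^{\lambda(1-\Phi_A)/2}=\Big(\frac{2\pi}\lambda\Big)^{n/2}e^{\lambda/2}F(0,0).
\end{equation}

Let $(Z_t)_{0\le t\le1}$ be a standard Brownian motion under a measure $\mathbb Q$, with filtration $(\mathcal F_t)$. Define the probability measure $d\mathbb P=F(0,0)^{-1}e^{-g(Z_1)}d\mathbb Q$. From now on expectations refer to $\mathbb P$. Set
\[ Y=y(Z_1),\qquad Y_t=\E[Y\,|\,\mathcal F_t],\qquad V(t)=\var Y_t,\qquad N=\var Y. \]
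Differentiation under the expectation and Bayes' formula give $\nabla F(t,Z_t)=\sqrt\lambda\,F(t,Z_t)Y_t$ for $t<1$. Since $\partial_tF+\frac12\Delta F=0$, It\^o's formula gives
\[ dF(t,Z_t)=\sqrt\lambda\,F(t,Z_t)\iprod{Y_t}{dZ_t}. \]
The process $Y_t$ is bounded. By Girsanov's theorem $W_t=Z_t-\sqrt\lambda\int_0^tY_s\,ds$ is therefore a Brownian motion under $\mathbb P$, and
\[ -g(Z_1)-\log F(0,0)=\sqrt\lambda\int_0^1\iprod{Y_t}{dW_t}+\frac\lambda2\int_0^1|Y_t|^2dt . \]
On the other hand, by the definition of $Y$,
\[ -g(Z_1)=-\frac\lambda2|Y|^2+\sqrt\lambda\iprod{W_1}{Y}+\lambda\int_0^1\iprod{Y_t}{Y}\,dt . \]
We take expectations and use $\E\iprod{Y_t}{Y}=\E|Y_t|^2$ and $\E Y_t=\E Y$. This yields
\begin{equation}\label{eq:identity}
\log F(0,0)=\sqrt\lambda\,\E\iprod{W_1}{Y}-\frac\lambda2\int_0^1(N-V(t))\,dt .
\end{equation}

\emph{Step 2: using the rank.} By the Riesz representation theorem there is a deterministic function $a\in L^2[0,1]$ such that
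\[ \E\Big\langle Y,\int_0^1f(t)\,dW_t\Big\rangle=-\sqrt n\int_0^1f(t)a(t)\,dt\qquad\text{for all } f\in L^2[0,1]. \]
Let $I(t)=\int_0^ta(s)^2ds$. Fix $w\ge0$, and write $p=p_w(Y)$ and $\rho^2=N+w$. We claim that
\begin{equation}\label{eq:rank-bound}
I(t)\le p\,(V(t)+w)\qquad\text{for all } t\in[0,1].
\end{equation}
Indeed, if $I(t)>0$ then $G_t=-I(t)^{-1/2}\int_0^ta(s)\,dW_s$ is a standard Gaussian vector with $\E\iprod Y{G_t}=\sqrt{nI(t)}$. It is $\mathcal F_t$-measurable, so $\var(\E[Y\,|\,G_t])\le V(t)$. The definition of $p_w(Y)$ now gives \eqref{eq:rank-bound}.

It follows that for every $b>0$,
\begin{equation}\label{eq:log}
\int_0^1\frac{a(t)^2}{b+w+V(t)}\,dt\le p\log\Big(1+\frac{\rho^2}b\Big).
\end{equation}
If $p=0$ this holds because $a=0$. If $p>0$, the integral is at most $\int_0^1I'/(b+I/p)=p\log(1+I(1)/(pb))$, and $I(1)\le p\rho^2$.

\emph{Step 3: conclusion.} We may assume $\rho<1$. Let $0<b<1-\rho^2$. We have $\E\iprod{W_1}Y=-\sqrt n\int_0^1a$, and
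\[ \sqrt{\lambda n}\,a(t)\le\frac\lambda2\big(b+w+V(t)\big)+\frac n2\cdot\frac{a(t)^2}{b+w+V(t)} . \]
When this is inserted in \eqref{eq:identity}, the terms $\frac\lambda2V(t)$ cancel. By \eqref{eq:log} we obtain
\[ \log F(0,0)\ge-\frac\lambda2(\rho^2+b)-\frac{np}2\log\Big(1+\frac{\rho^2}b\Big). \]
For $D>0$ one has $\lambda^{-n/2}e^{\lambda D/2}\ge(eD/n)^{n/2}$. We use this with $D=1-\rho^2-b$. Then Lemma \ref{lem:laplace} and \eqref{eq:F} give
\[ S(n)\vol(A^c)\ge\Big(\frac{2\pi e}n\Big)^{n/2}\bigg[(1-\rho^2-b)\Big(\frac b{b+\rho^2}\Big)^p\bigg]^{n/2}. \]
The supremum of the bracket over $b$ is $r(p,\rho)^2$: substitute $\theta=b/(b+\rho^2)$ if $\rho>0$, and let $b\to0$ if $\rho=0$. Finally, $(2\pi e/n)^{n/2}/S(n)\ge\omega_n/\sqrt2$ by \eqref{eq:stirling}.
\end{proof}

We now combine the two propositions. We allow parallel bodies, as these are needed in Section \ref{sec:more}.

\begin{thm}\label{thm:parallel}
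Let $K_1$ be a non-trivial ball-body, let $K_2=K_1^c$, and let $R_1,R_2\ge1$. There are $p_i,\rho_i\in[0,1]$ with $p_1+p_2=1$ and $\rho_1^2+\rho_2^2=1$ such that
\[ \vol\big(K_i+(R_i-1)B\big)\ge\frac1{\sqrt2}\,R_i^n\,r(p_i,\rho_i/R_i)^n\,\omega_n,\qquad i=1,2. \]
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:volume} to $K_i^c/R_i$, and denote the resulting random vector by $Y_i/R_i$. Then $Y_1$ takes values in $K_1^c$ and $Y_2$ takes values in $K_1$. Let $w$ be as in Proposition \ref{prop:ranks} and put $\rho_i^2=\var Y_i+w$, so that $\rho_1^2+\rho_2^2=1$. Put $p_1=p_w(Y_1)$ and $p_2=1-p_1$. By Proposition \ref{prop:ranks}, $p_2\ge p_w(Y_2)$. The claim follows from Proposition \ref{prop:volume} at level $w/R_i^2$, together with \eqref{eq:parallel} and the monotonicity of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $K$ is a point take $\rho=1$, and if it is a unit ball take $\rho=0$. Otherwise apply Theorem \ref{thm:parallel} with $R_1=R_2=1$. The converse statement follows from Lemmas \ref{lem:dual-lens} and \ref{lem:lens-volume}.
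\end{proof}

\section{The reverse Blaschke--Santal\'o inequality}\label{sec:constant}

It remains to minimize a function of two variables. The supremum defining $r(\frac12,\frac1{\sqrt2})$ is attained at the root $\theta_0=\frac{5-\sqrt{17}}4$ of $2\theta^2-5\theta+1$. Substituting gives $r(\frac12,\frac1{\sqrt2})=\kappa/2$.

\begin{lem}\label{lem:constant}
For all $p,\rho\in[0,1]$ we have $r(p,\rho)+r(1-p,\rho')\ge\kappa$.
\end{lem}

\begin{proof}
By symmetry assume $\rho^2\le\frac12$. We may also assume $\rho>0$, since $r(p,0)=1$. We use the definition of $r$ in the following form: for $0<\theta<1$ and $\beta>0$,
\begin{equation}\label{eq:test}
\rho^2\le(1-\theta)(1-\beta^2)\quad\Longrightarrow\quad r(p,\rho)\ge\beta\,\theta^{p/2}.
\end{equation}

\emph{Case 1: $\frac1{10}\le\rho^2\le\frac12$.} Let $m=-\frac12\log\theta_0=0.75883\ldots$, and for $|t|\le\frac45$ put
\[ \theta(t)=e^{-2m(1-t)},\qquad \beta(t)=\kappa\,\frac{1+t}2\,\theta(t)^{-1/4},\qquad x(t)=(1-\theta(t))(1-\beta(t)^2). \]
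By the choice of $\theta_0$ and $\kappa$ we have $x(0)=\frac12$. Direct evaluation gives
\[ 0.095<x(\tfrac45)<0.096,\qquad 0.910<x(-\tfrac45)<0.911 . \]

We claim that $x(t)+x(-t)\ge1$ for $|t|\le\frac45$. Indeed,
\[ 2-x(t)-x(-t)=2\theta_0\cosh(2mt)+\kappa^2\big[(1+t^2)\sinh m\cosh(mt)-2t\cosh m\sinh(mt)\big]. \]
For $j\ge2$, the coefficient of $t^{2j}$ in the bracket is at least
\[ \frac{m^{2j-2}}{(2j-1)!}\big((2j-1)\sinh m-2m\cosh m\big), \]
which is positive because $3\tanh m>1.9>2m$. Thus $2-x(t)-x(-t)$ is a convex function of $t^2$. It equals $1$ at $t=0$ and is less than $1$ at $t=\frac45$, which proves the claim.

Choose $t\in[0,\frac45]$ with $x(t)=\rho^2$. By the claim, $\rho'^2\le x(-t)$. With $s=p-\frac12$, two applications of \eqref{eq:test} and the convexity of the exponential give
\[ r(p,\rho)+r(1-p,\rho')\ge\kappa\Big(\frac{1+t}2e^{-ms(1-t)}+\frac{1-t}2e^{ms(1+t)}\Big)\ge\kappa . \]

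\emph{Case 2: $\rho^2<\frac1{10}$.} Let $q=1-p$. Taking $\theta=\beta^2=1-\rho$ in \eqref{eq:test}, we get
\[ r(p,\rho)\ge(1-\rho)^{1-q/2}\ge1-\rho+\frac q2(1-\rho)\log\frac1{1-\rho}\ge1-\rho+0.4\,q\rho . \]
The last step holds on $[0,\frac13]$, since $(1-\rho)\log\frac1{1-\rho}$ is concave and $2\log\frac32>0.8$. This settles the range $\rho\le0.17$.

For $\rho\ge0.17$, apply \eqref{eq:test} to $(q,\rho')$ with $\theta=\rho^2/3$ and $\beta^2=2\rho^2/3$:
\[ r(q,\rho')\ge\sqrt{2/3}\,\rho\,(\rho/\sqrt3)^q\ge0.81\,\rho\,e^{-7q/3}. \]
The minimum of $0.4q+0.81e^{-7q/3}$ over $q\in\R$ is $\frac{1.2}7(1+\log4.725)>0.437$. Since $\rho<0.317$, the sum is at least $1-0.563\rho>0.821>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mahler}]
The lower bound follows from Theorem \ref{thm:main} and Lemma \ref{lem:constant}. For the upper bound take $K=L_{k,1/\sqrt2}$ with $k=\lfloor n/2\rfloor$. By the converse part of Theorem \ref{thm:main},
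\[ m_n\le2^{1/n}\Big(r\big(\tfrac kn,\tfrac1{\sqrt2}\big)+r\big(1-\tfrac kn,\tfrac1{\sqrt2}\big)\Big). \]
For even $n$ the right hand side is $2^{1/n}\kappa$. For odd $n$ it is $\kappa+O(1/n)$, because $r(\cdot,\frac1{\sqrt2})$ is a bounded supremum of convex functions and hence is Lipschitz near $\frac12$.
\end{proof}

\section{Invariant sets and further consequences}\label{sec:more}

\subsection{Invariant sets}
Bodies of constant width $1$ satisfy $K=K^c$, so Theorem \ref{thm:mahler} has the following special case.

\begin{cor}\label{cor:width}
A body $K\subset\R^n$ of constant width $1$ satisfies $\vol(K)\ge2^{-1/2}\kappa^n\vol(\frac12B)$.
\end{cor}

Schramm's lower bound \cite{Sch} has exponential base $\sqrt3-1=0.732\ldots$; see \cite{HPS} for spherical counterparts. The bodies constructed by Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR} show that the base cannot exceed $0.8908$. The lens $L_{n/2,1/\sqrt2}$ is congruent to its dual but not equal to it, so the optimality of $\kappa$ in Theorem \ref{thm:mahler} does not carry over to the corollary.

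\subsection{Intrinsic volumes and mean width}

\begin{proof}[Proof of Theorem \ref{thm:other}]
For a trivial ball-body take $\rho\in\{0,1\}$ and $p=0$. Assume from now on that $K$ is non-trivial.

(1) Steiner's formula reads $\vol(K+\eps B)=\sum_{l=0}^nc_l\eps^{n-l}$ with $c_l=\omega_{n-l}V_l(K)$. The sequence $(c_l)$ is positive, and it is log-concave by the Alexandrov--Fenchel inequality \cite[Section 7.3]{Schneider}. For $\eps=c_i/c_{i-1}$ the term with $l=i$ is therefore the largest. Let $R_1=1+\eps$, choose $R_2$ in the same way for $K^c$ and $j$, and apply Theorem \ref{thm:parallel}.

Put $\rho=\rho_1$ and $k=\max(1,\lceil p_1n\rceil)$, so that $k\ge p_1n$ and $n+1-k\ge p_2n$. By Lemma \ref{lem:lens-volume} and the inclusion $L_{k,\rho}+\eps B\subseteq R_1L_{k,\rho/R_1}$,
\[ (n+1)c_i\eps^{n-i}\ge\vol(K+\eps B)\ge2^{-3/2}\vol(L_{k,\rho}+\eps B)\ge2^{-3/2}\omega_{n-i}V_i(L_{k,\rho})\eps^{n-i}. \]
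As $2^{3/2}<3$, this is the first inequality. The second is proved in the same way.

(2) Let $Y_1$ be given by Proposition \ref{prop:volume} for $A=K^c$. Let $Y_2$ be the almost surely unique point of $K$ maximizing $\iprod\cdot G$, where $G$ is standard Gaussian. Take $w$ as in Proposition \ref{prop:ranks}, and put $p=p_w(Y_1)$ and $\rho^2=\var Y_1+w$. The bound on $\vol(K)$ is then Proposition \ref{prop:volume}. Moreover, since $(\E|G|)^2\ge n-1$,
\[ (1-p)(1-\rho^2)\ge p_w(Y_2)\,(\var Y_2+w)\ge\frac{(\E h_K(G))^2}n\ge\frac{n-1}nM(K)^2. \qedhere\]
\end{proof}

\begin{rem}
The lens $L_{k,\rho}$ contains $\rho'B\cap E^\perp$, so $M(L_{k,\rho})^2\ge(1-\rho^2)\frac{n-k-1}n$. Together with Lemma \ref{lem:lens-volume}, this shows that the two inequalities in part (2) are asymptotically attained at the same time, in terms of $v$ and $M$, as $k/n\to p\in(0,1)$.
\end{rem}

\begin{thebibliography}{99}

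\bibitem{ABNPR} A. Arman, A. Bondarenko, F. Nazarov, A. Prymak and D. Radchenko, \emph{Small volume bodies of constant width}, arXiv:2405.18501.

\bibitem{AF} S. Artstein-Avidan and D. I. Florentin, \emph{An in-depth study of ball-bodies}, preprint, 2025.

\bibitem{zoo} S. Artstein-Avidan, S. Sadovsky and K. Wyczesany, \emph{A zoo of dualities}, arXiv:2110.11308.

\bibitem{Bor} C. Borell, \emph{Diffusion equations and geometric inequalities}, Potential Anal. 12 (2000), 49--71.

\bibitem{BD} A. Borisenko and K. Drach, \emph{Isoperimetric inequality for curves with curvature bounded below}, Math. Notes 95 (2014), 590--598.

\bibitem{BM} J. Bourgain and V. D. Milman, \emph{New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. 88 (1987), 319--340.

\bibitem{Fol} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, in Stochastic Differential Systems, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, 156--163.

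\bibitem{HPS} A. Hall, A. Prymak and C. Sujsuntinukul, \emph{Exponential bounds for the spherical Blaschke--Lebesgue problem}, arXiv:2606.30960.

\bibitem{Leh} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013), 885--899.

\bibitem{OAI} OpenAI, \emph{The Mahler conjecture for general convex bodies}, preprint, September 2026, github.com/openai/math.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Sch} O. Schramm, \emph{On the volume of sets having constant width}, Israel J. Math. 63 (1988), 178--182.

\end{thebibliography}

\end{document}
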